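# Narrow Resonances of a Semi-infinite Disordered Chain to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the average density of resonances of a semi-infinite Anderson chain to all orders in the width $y$, at fixed disorder and fixed coupling to the lead. The exponents are generated by 1 and by the complex roots of a transfer operator of the closed chain. Beyond the law $\nu\xi/2y$ there is a universal term $\pi\nu^2\xi^2\log y$, provided 1 is not itself such a root. At weak disorder, away from the band centre, this term is the first correction. At strong disorder it is overtaken by log-periodic terms whose relative size decays as an arbitrarily small power of $y$. We compute the exponent and amplitude of such a term.

## 1. Introduction

A state localized deep inside a disordered sample becomes a long-lived resonance when the sample is opened. Its width is exponentially small in its distance from the opening, so narrow resonances are spread evenly in the logarithm of the width. For a semi-infinite chain the natural quantity is the average density of resonances (DOR) $\rho(x,y)$ at the complex energy $x-iy$.

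Kunz and Shapiro [1] obtained $\rho\simeq\nu\xi/2y$ in the limit of weak coupling, where $\nu(x)$ is the density of states and $\xi(x)$ the localization length. They suggested corrections in integer powers. Strong disorder was treated to leading order in the hopping in [2,3]. Klopp [4] proved counting asymptotics and Poisson statistics on the logarithmic scale of widths. For white noise in the weak-disorder limit, Fyodorov and Meibohm [5] found the crossover formula
$$\rho=\frac{\nu\xi}{2y}\Big[1-\alpha e^{\alpha}\int_\alpha^\infty e^{-t}\frac{dt}{t}\Big],\qquad \alpha=2\pi\nu\xi y. \tag{1}$$
Fyodorov [6] extended it to finite samples and imperfect contacts. None of these works determines the corrections to the $1/y$ law at fixed disorder and coupling.

Here we prove a complete asymptotic expansion in that setting. It begins
$$\rho=\frac{\nu\xi}{2y}+\sum_{\sigma\in Z,\ \operatorname{Re}\sigma\le1}y^{\sigma-1}B_\sigma(\log y)+\pi\nu^2\xi^2\log y+\text{const}+O(y^\delta) \tag{2}$$
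for some $\delta>0$, provided $1\notin Z$. The $B_\sigma$ are polynomials, and $Z$ is a discrete set of complex roots defined in Section 4. The logarithm agrees with the expansion of (1), but (2) shows that its coefficient is exact beyond that limit. We also prove that the sum is empty at weak disorder for $x\ne0$, and that it dominates the logarithm at strong disorder.

Matching two limiting problems for a random matrix product is an idea of Derrida and Hilhorst [7], made rigorous for their model in [8], where complex roots also appear. We carry the matching to all orders using Melrose's polyhomogeneous functions [9].

## 2. The model and the resonance condition

The closed chain has the Hamiltonian
$$(H\psi)_n=-\psi_{n+1}-\psi_{n-1}+\epsilon_n\psi_n,\qquad n\ge1,\quad\psi_0=0.$$
The $\epsilon_n$ are independent, with a common density $q$ of **compact support and bounded variation**. The box distribution is included. Site 1 is joined to a perfect lead by the hopping amplitude $\sqrt\eta>0$. We fix $x=-2\cos k$ with $0<k<\pi$. Constants may depend on $q,x,\eta$, and angular brackets denote disorder averages.

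Put $\zeta=x+iy$ and $m(\zeta)=(H-\zeta)^{-1}_{11}$. By complex conjugation of the outgoing-wave condition of [1], $\bar\zeta$ is a resonance exactly when
$$m(\zeta)=w(\zeta),\qquad w(\zeta)=e^{ik(\zeta)}/\eta .$$
We have $m=1/(\epsilon_1-\zeta-\tilde m)$, where $\tilde m$ is a copy of $m$ independent of $\epsilon_1$. Hence
$$\langle P_\zeta u(m(\zeta))\rangle=\langle u(m(\zeta))\rangle,\qquad P_\zeta u(m)=\int q(\epsilon)\,u\Big(\frac1{\epsilon-\zeta-m}\Big)d\epsilon. \tag{3}$$
We write $P=P_x$, so that $P_\zeta u(m)=(Pu)(m+iy)$.

Let $m=a+ib$, and let $X$ be the closed hemisphere $b\ge0$ of the Riemann sphere. Near its boundary we use the longitude $\phi$ and the height $r=b/(1+|m|^2)$. One step $m'=1/(\epsilon-\zeta-m)$ gives
$$r'=cr+dy,\qquad d=\frac1{1+|\epsilon-\zeta-m|^2},\qquad c=(1+|m|^2)d. \tag{4}$$
The functions $c,d$ are smooth on $X$, and $c$ is bounded away from zero. The functions $\phi',c,d$ are even under $(r,y)\to(-r,-y)$.

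## 3. An expression for the average density of resonances

Let $w^*=e^{-ik(\zeta)}/\eta$, which lies in the lower half-plane. The Poincaré–Lelong formula gives
$$\rho=-\frac1{2\pi}(\partial_x^2+\partial_y^2)V,\qquad V=\langle\varphi(\zeta,m(\zeta))\rangle,\qquad\varphi(\zeta,m)=\log\Big|\frac{m-w^*}{m-w}\Big|. \tag{5}$$
This is the relation between the DOR and the reflection coefficient used in [5,6,10].

By (3), we may replace $\varphi$ with $\Phi=P_\zeta^n\varphi$. Both are *odd*, meaning $\Phi(\bar\zeta,\bar m)=-\Phi(\zeta,m)$. Repeated averaging removes the singularity of $\varphi$, in the spirit of [11].

**Lemma 1.** *For every $l$ there is an $n$ such that $\Phi$ is $C^l$ jointly in $m$ on the sphere and $\zeta$ in a complex neighbourhood of $x$.*

*Proof.* Up to a smooth function, $\varphi$ consists of two cut-off logarithms centred at $w$ and $w^*$. For $\zeta$ close to $x$, their first $n$ images have compact support away from the real circle. We claim that on such functions $P_\zeta^2$ maps the Sobolev space $H^s$ to $H^{s+1/6}$ for every real $s$, uniformly in $\zeta$.

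Write $1/m''=\epsilon'-\zeta-m'$. Its derivatives in $\epsilon',\epsilon,a,b$ are $1,\ m'^2,\ -m'^2,\ -im'^2$. The last two are real combinations of the first two, with coefficients $O(1/|t|)$, where $t=\operatorname{Re}(\epsilon-\zeta-m)$.

Split the average smoothly at $|t|\sim\delta$. By Cauchy–Schwarz, the part with small $t$ has norm $O(\delta^{1/2})$ on $L^2$. The other part has norm $O(\delta^{-2})$ from $L^2$ to $H^1$, by integration by parts in $\epsilon,\epsilon'$; here we use that $q'$ is a finite measure. Interpolation gives the claim for $s=0$. The argument allows smooth amplitudes in the integrand. Commuting derivatives through the operator therefore gives all integer $s$, and interpolation gives the rest.

Each $\zeta$-derivative of $\Phi$ inserts one $m$-derivative between two factors or on a logarithm. The lemma follows from Sobolev embedding. ∎

The function $(m(\zeta)-i)/(m(\zeta)+i)$ is holomorphic and bounded by 1 for $y>0$. Lemma 1 and Cauchy's estimates show that $\rho$ is continuous for small $y>0$, and that
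$$\partial^3V=O(y^{-3}) \tag{6}$$
for all third derivatives, uniformly for real parts near $x$.

## 4. The two limiting problems

### 4.1 The transfer operator

Near the boundary, $P$ maps $b^s\psi(a)$ to $b^sT_s\psi(a)$ at leading order, where
$$T_s=QI_s,\qquad Q\psi(a)=\int q(a+x+t)\psi(t)\,dt,\qquad I_s\psi(t)=|t|^{-2s}\psi(1/t).$$
We let $T_s$ act on functions for which $\hat\psi=(1+a^2)^s\psi$ is continuous on the boundary circle. There it reads $\hat\psi\mapsto\langle c^s\hat\psi(\phi')\rangle$, an entire family of operators. These are the usual operators of generalized Lyapunov exponents [12].

Call $s$ a *root* if 1 is an eigenvalue of $T_s$, and put
$$Z=\{\sigma:\ \operatorname{Re}\sigma>0,\ 1+\sigma\text{ is a root}\}.$$

We use Furstenberg's theorem [12]: $\gamma=1/\xi$ is positive, and $T_0^n\psi$ converges uniformly to the mean of $\psi$ under the unique stationary law. Call its density $p_0$, and put $\psi_0=Qp_0$. The standard formulas [1,13] are
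$$\gamma=\int\psi_0(t)\log|t|\,dt,\qquad \nu=\int p_0\psi_0\,da. \tag{7}$$

**Lemma 2.**

(a) *$(1-T_s)^{-1}$ is meromorphic, with finitely many poles in each vertical strip. For large $|\operatorname{Im}s|$ in such a strip, it is polynomially bounded on every $C^l$.*

(b) *$T_s$ and $T_{1-s}$ have the same nonzero eigenvalues, with multiplicities.*

(c) *The only roots with $0\le\operatorname{Re}s\le1$ are $0$ and $1$. They are simple poles, with eigenfunctions $1$ and $\psi_0$. For $0<\tau<1$, the spectral radius of $T_\tau$ is less than 1.*

*Proof.* (a) For bounded $a$, convolution with $q$ gains one derivative. For large $a$, the next point $a'$ is near zero. Thus $T_s^2$ maps $C^l$ to $C^{l+1}$ with polynomially bounded norm, and it is compact. In the same way it maps $L^1$ to $L^\infty$, uniformly in vertical strips. Moreover,
$$T_s^2\psi(a)=\int K_s(a,t)I_s\psi(t)\,dt,\qquad K_s(a,t)=\int q(a+x+u)\,q(t+x+1/u)\,|u|^{-2s}du.$$
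By the Riemann–Lebesgue lemma and dominated convergence, $\|T_s^2\|_{L^\infty\to L^1}\to0$ as $|\operatorname{Im}s|\to\infty$ in a strip. Hence $\|T_s^4\|\to0$. Analytic Fredholm theory and the gain of derivatives give (a).

(b) The operator $Q$ is symmetric, and the transpose of $I_s$ is $I_{1-s}$. So $T_s$ and $T_{1-s}$ are transposes under the nondegenerate pairing $\int\psi\,I_{1-s}f\,da$.

(c) Compactness and Furstenberg's theorem give a spectral gap for $T_0$. Its leading eigenvalue has $s$-derivative $-2\gamma\neq0$, so the pole at 0 is simple. By Hölder's inequality the spectral radius of $T_\tau$ is log-convex. It equals 1 at $\tau=0,1$, so it is smaller in between. This excludes roots in the open strip.

For imaginary $s\ne0$, we have $|K_s|<K_0$ wherever $K_0>0$. So for a fixed point, $|\hat\psi|$ cannot attain a nonzero maximum at finite $a$. Since $|\hat\psi(\infty)|=|\hat\psi(0)|$, it vanishes. Part (b) handles $\operatorname{Re}s=1$. ∎

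Call $\sigma\in Z\cup\{0\}$ *simple* if the eigenvalue 1 of $T_{1+\sigma}$ is algebraically simple and its continuation $\kappa$, as a function of $\sigma$, has $\kappa'(\sigma)\ne0$. Let $\psi_\sigma$ be the eigenfunction and put $p_\sigma=I_{1+\sigma}\psi_\sigma$. Then $\psi_\sigma=Qp_\sigma$, and $p_\sigma$ is a left eigenvector of $T_{-\sigma}$. In particular $\sigma=0$ is simple, with $\kappa'(0)=2\gamma$.

### 4.2 The outer and inner problems

Letting $y\to0$ at fixed $m$ gives the *outer* operator $P$. Letting $y\to0$ at fixed $j=r/y$ gives the *inner* operator
$$P_{\rm in}f(\phi,j)=\langle f(\phi',cj+d)\rangle,$$
with $\phi',c,d$ evaluated at $r=y=0$. In the variables $R=a$ and $J=b/y=(1+a^2)j$, the inner recursion is
$$R'=\frac1{\epsilon-x-R},\qquad J'=R'^2(J+1).$$
Its stationary law is the distribution $P(R,J)$ of [1], up to the sign of $R$. We denote its average by $\langle\cdot\rangle_{\rm in}$.

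A function on $X$ is *polyhomogeneous* if it is smooth inside and has a boundary expansion in terms $r^\lambda(\log r)^if_{\lambda i}(\phi)$ with smooth coefficients. We require finitely many terms with $\operatorname{Re}\lambda\le N$ for each $N$, and remainder bounds that survive any number of derivatives $r\partial_r$ and $\partial_\phi$. The same definition applies at $j=\infty$.

**Lemma 3.**

(a) *Let $f$ be polyhomogeneous on $X$, with exponents of positive real part. Then $Gf=\sum_{n\ge0}P^nf$ is polyhomogeneous. Its exponents have the form $\lambda+2n$, where $n\ge0$ and $\lambda$ is an exponent of $f$ or lies in $1+(Z\cup\{0\})$.*

(b) *Let $f(\phi,j)$ be smooth for $j\ge0$ and polyhomogeneous at infinity, with terms $j^s$, $\operatorname{Re}s<1$. Then so is $U=\sum_{n\ge0}P_{\rm in}^n(f-\langle f\rangle_{\rm in})$. Its exponents have the form $s-n$, where $n\ge0$ and $s$ is an exponent of $f$ or lies in $-(Z\cup\{0\})$.*

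(c) *A polyhomogeneous solution of $Pu=u$ whose exponents have nonnegative real part is constant.*

*Proof. Convergence.* Choose $\tau\in(0,1)$ with $f=O(r^\tau)$ in case (a), or $f=O((1+j)^\tau)$ in case (b). Let $C_n$ be the product of the factors $c$ over $n$ steps at $y=0$. By Lemma 2(c),
$$\langle C_n^\tau\rangle\le C\vartheta^n,\qquad\vartheta<1, \tag{8}$$
uniformly over starting points on the boundary.

The bound also holds inside $X$. Indeed $C_n=\|e\|^2/\|g_ne\|^2$, where $e=(m,1)$ and $g_n$ is a real matrix, and one of $\operatorname{Re}e,\operatorname{Im}e$ carries half of $\|e\|^2$. Each step is a hyperbolic isometry. So $Gf$ and all its hyperbolic covariant derivatives are $O(r^\tau)$.

In the inner problem, $j_n=C_n(j+\sum_{i\le n}d_i/C_i)$. Thus (8) gives $\langle j_n^\tau\rangle\le C(1+\vartheta^nj^\tau)$ and $\langle j^\tau\rangle_{\rm in}<\infty$. Two consecutive values of $a$ cannot both be large, so $d_1/C_1+d_2/C_2$ is bounded below. Hence $(1+j)C_n\le C(1+j_n)$, and for $l\ge1$,
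$$(1+j)^l|\partial_j^lP_{\rm in}^nf|\le C_l\big\langle((1+j)C_n)^l(1+j_n)^{\tau-l}\big\rangle\le C_l'\vartheta^n(1+j)^\tau .$$
Taking $l=1$ shows that $P_{\rm in}^nf$ is exponentially close, in the weighted norm, to a bounded function of $\phi$ alone. Apply $n$ further steps and use the gap of $T_0$. It follows that $P_{\rm in}^nf\to\langle f\rangle_{\rm in}$ exponentially. So $U$ and all $(1+j)^l\partial_j^lU$ are $O((1+j)^\tau)$.

*Tangential derivatives.* For bounded $a$, each operator is a smooth change of variables followed by convolution with $q$ in $a$, at fixed $b$ or $J$. As in Lemma 2(a), two steps gain one $\phi$-derivative, while preserving the weighted bounds on the derivatives just controlled. Iterating $Gf=(1+P)f+P^2Gf$, and its inner analogue, bounds all $\phi$-derivatives.

*Expansions.* Let $P_*u(\phi,r)=\langle u(\phi',cr)\rangle$, with $\phi',c$ evaluated on the boundary. By Taylor's formula and the parity in (4), $P-P_*$ raises exponents by $2,4,\dots$. Let $u=Gf$, and let $\chi$ be a cutoff equal to 1 near $r=0$. Near the boundary,
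$$g:=(1-P_*)(\chi u)=f+(P-P_*)u .$$
If $u$ is expanded up to some order, then $g$ is expanded two orders further. Under the Mellin transform $\int(\cdot)\,r^{-s-1}dr$ the equation becomes
$$\widetilde{\chi u}(s)=(1-T_s)^{-1}\tilde g(s).$$
The transform $\tilde g$ decays rapidly on vertical lines. By Lemma 2(a), we may shift the inversion contour to the right of $0<\operatorname{Re}s<\tau$. We cross poles of $\tilde g$ and roots with $\operatorname{Re}s\ge1$. Induction proves (a).

For (b), replace $r$ by $j$. Now $P_{\rm in}-P_*$ lowers exponents by $1,2,\dots$. We shift the contour to the left and cross the roots with $\operatorname{Re}s\le0$.

For (c), the terms with purely imaginary exponent solve $P_*u=u$. By Lemma 2(c) they reduce to a constant. What remains is $O(r^\tau)$ for some $\tau>0$ and is fixed by $P$, so it vanishes by (8). ∎

## 5. Small-width asymptotics

We state the results first. Let $\mathcal E$ be the set of finite sums of elements of $\{1\}\cup Z$, including 0. It has finitely many elements in each half-plane $\operatorname{Re}\lambda\le N$. Write $\ell=\log y$.

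**Theorem 1.** *There are polynomials $B_\lambda$ such that, for every $N$, as $y\downarrow0$,*
$$\rho(x,y)=\sum_{\lambda\in\mathcal E,\ \operatorname{Re}\lambda\le N}y^{\lambda-1}B_\lambda(\ell)+O(y^{N-1}).$$

**Theorem 2.**

(i) $B_0=\nu\xi/2$.

(ii) *If $0<\operatorname{Re}\lambda\le1$ and $\lambda\notin Z\cup\{1\}$, then $B_\lambda=0$.*

(iii) *If $1\notin Z$, then $B_1(\ell)=\pi\nu^2\xi^2\ell+{\rm const}$.*

(iv) *Let $\sigma\in Z$ be simple, with $\operatorname{Re}\sigma<1$ and $D_\sigma:=\iint p_\sigma(t)\psi_\sigma(a)|a-t|^{2\sigma}da\,dt\ne0$. Then, with $w=w(x)$,*
$$B_\sigma=\frac{\big\langle[(J+1)^{1+\sigma}-J^{1+\sigma}]\psi_\sigma(R)\big\rangle_{\rm in}}{\kappa'(\sigma)D_\sigma}\int p_\sigma(t)\Big(\frac{|w-t|^2}{\operatorname{Im}w}\Big)^{\sigma}dt. \tag{9}$$

Together these give (2). At $\sigma=0$, formula (9) reduces to $\nu/2\gamma=B_0$.

### 5.1 Proof of Theorem 1

Near $r=y=0$, use the coordinates $\phi$, $\beta_{\rm in}=r+y$ and $\beta_{\rm out}=y/(r+y)\in[0,1]$. The inner and outer limits become the two faces $\beta_{\rm in}=0$ and $\beta_{\rm out}=0$ of a corner.

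We consider functions with joint polyhomogeneous expansions at these faces, smooth elsewhere [9]. Such a function has an inner and an outer expansion,
$$u\sim\sum_\lambda y^\lambda U_\lambda(\phi,j,\ell),\qquad u\sim\sum_\mu y^\mu u_\mu(m,\ell),$$
with coefficients polynomial in $\ell$. They *match*: the terms $j^{\lambda-\mu}$ of $U_\lambda$ are the terms $r^{\lambda-\mu}$ of $u_\mu$, rewritten using $r=yj$.

Let $\mathcal B$ be the class with inner exponents in $1+\mathcal E$ and outer exponents in $\{0\}\cup(1+\mathcal E)$. It contains all smooth odd functions of $(y,m)$. By (4), one step multiplies $\beta_{\rm in}$, and divides $\beta_{\rm out}$, by the smooth positive factor $c(1-\beta_{\rm out})+(1+d)\beta_{\rm out}$. So $P_\zeta$ preserves $\mathcal B$. The vector field $\partial_a$ also preserves it, being smooth and tangent to the boundary.

**Proposition.** *For $F\in\mathcal B$ and every $N$, there are $u\in\mathcal B$ and a finite sum $v=\sum_{\lambda\in1+\mathcal E}y^\lambda v_\lambda(\ell)$, with polynomials $v_\lambda$, such that all exponents of*
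$$F-v-(1-P_\zeta)u \tag{10}$$
*have real part greater than $N$.*

*Proof.* Say that (10) has type $(\alpha,\alpha')$ if its inner exponents have real part greater than $\alpha$ and its outer exponents have real part greater than $\alpha'$. With $u=v=0$ the type is $(\frac13,-\frac13)$. Let $\chi$ be a cutoff equal to 1 near zero, with small support. We alternate two steps.

*Outer step.* Suppose the type is $(\alpha,\alpha-\frac23)$. Take an outer term $y^\mu\ell^if(m)$ with $\operatorname{Re}\mu\le\alpha-\frac13$. The exponents of $f$ have real part greater than $\alpha-\operatorname{Re}\mu\in[\frac13,\frac23)$. Add $y^\mu\ell^i\chi(\beta_{\rm out})Gf$ to $u$.

By Lemma 3(a), this function has type $(\alpha,\alpha-\frac23)$. It cancels the chosen term and creates only outer exponents $\mu+1,\mu+2,\dots$. After all such terms are treated, the type is $(\alpha,\alpha-\frac13)$.

*Inner step.* Take an inner term $y^\lambda\ell^if(\phi,j)$ with $\operatorname{Re}\lambda\le\alpha+\frac13$. The growth exponents of $f$ have real part less than $\operatorname{Re}\lambda-\alpha+\frac13\in(\frac13,\frac23]$. Add $y^\lambda\ell^i\langle f\rangle_{\rm in}$ to $v$, and add $y^\lambda\ell^i\chi(\beta_{\rm in})U$ to $u$, with $U$ from Lemma 3(b). This cancels the chosen term without lowering the type. After all such terms are treated, the type is $(\alpha+\frac13,\alpha-\frac13)$.

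Each round raises both orders by $\frac13$. New exponents arise only by adding nonnegative integers, elements of $1+Z$ (outer step), or elements of $Z$ (inner step). So we stay in $\mathcal B$. ∎

Since $y=\beta_{\rm in}\beta_{\rm out}$, the remainder (10) is uniformly $O(y^N)$. By (3), $\langle F\rangle=v+O(y^N)$.

Now let $\langle\cdot\rangle_h$ denote the average at energy $\zeta+h$, with $h$ real and small. Then
$$\langle F\rangle_h=v+\big\langle(P_\zeta u)(m+h)-(P_\zeta u)(m)\big\rangle_h+O(y^N).$$
Expand the difference to second order in $h$. The Taylor coefficients lie in $\mathcal B$, so the Proposition applies to them in turn. For a smooth odd function $F(\zeta+h,m)$, also expanded in $h$, this yields
$$\langle F\rangle_h=v(y)+hv^{(1)}(y)+h^2v^{(2)}(y)+O(y^N+|h|^3/y), \tag{11}$$
where $v^{(1)},v^{(2)}$ have the same form as $v$.

The exponents and powers of $\ell$ that can occur up to order $N$ do not depend on $F$. The coefficients are therefore pointwise limits of continuous linear functionals of $F\in C^\infty$. By the Banach–Steinhaus theorem, they and the error constant are bounded by $C\|F\|_{C^l}$ for some $l=l(N)$. Thus (11) extends by approximation to odd $C^l$ functions, and by Lemma 1 it holds for $V$.

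Finally, take $N>3$ and form second differences in $x$ and $y$ with step $y^{N/3}$. Using (5), (6) and (11),
$$\rho=-\frac1{2\pi}\big(\partial_y^2v+2v^{(2)}\big)+O(y^{N/3-3}). \tag{12}$$
Since $N$ is arbitrary, Theorem 1 follows. ∎

### 5.2 Proof of Theorem 2

The term $v^{(2)}$ in (12) is $O(y^{1/2})$ and plays no role. We compute $v_\lambda$ for smooth odd $F$, and write $F_0=F|_{y=0}$. The identities obtained are continuous in a $C^l$ norm, so they extend to $F=\Phi$.

By parity, the inner expansion of $P_\zeta$ is $P_{\rm in}+O(y^2)$, and $F$ has only odd inner exponents. Comparing terms in (10) gives
$$u_0=GF_0,\qquad(1-P)\partial_\ell u_1=-v_1',\qquad(1-P_{\rm in})\partial_\ell U_1=-v_1', \tag{13}$$
$$(1-P_{\rm in})U_\lambda=-v_\lambda\qquad(1<\operatorname{Re}\lambda<3). \tag{14}$$
Here a prime on $v_\lambda$ means $\partial_\ell$.

We use the following observation. Suppose that $(1-P_{\rm in})U=-\Gamma$ is constant, and that $U=J^s\psi(R)+O((1+j)^\tau)$ with $T_s\psi=\psi$, $1\le\operatorname{Re}s<2$ and $\tau<1$. Since $P_{\rm in}(J^s\psi)=(J+1)^s\psi$, averaging over the stationary law gives
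$$\Gamma=\big\langle[(J+1)^s-J^s]\psi(R)\big\rangle_{\rm in}. \tag{15}$$
For $s=1$ and $\psi=\psi_0$, this equals $\nu$ by (7). If $U=O((1+j)^\tau)$, then $\Gamma=0$.

*Proof of (i).* Because the pole at $s=1$ is simple, the first term of $u_0$ is $b(A\psi_0\log b+\psi)$ for a constant $A$ and some function $\psi$. Integrate the corresponding term of $(1-P)u_0=F_0$ over $a$. Using $\int T_1\psi=\int\psi$ and $\kappa'(0)=2\gamma$, we get
$$A=-\frac1{2\gamma}\int\partial_bF_0\big|_{b=0}\,da.$$
The integral is unchanged by $P$, and it equals $2\pi$ for $\varphi$. Thus $A=-\pi\xi$ for $F=\Phi$. Matching gives $\partial_\ell U_1=AJ\psi_0+O((1+j)^\tau)$. By (13) and (15),
$$v_1'=A\nu=-\pi\nu\xi .$$
Now (12) gives (i).

*Proof of (ii).* Let $1<\operatorname{Re}\lambda\le2$, and suppose that $\lambda$ is not a root. By Lemma 3(a), $u_0$ has no term $r^\lambda$. So the only possible term of $U_\lambda$ that grows at least linearly is $j^{\lambda-1}$, with $\operatorname{Re}\lambda=2$, and it comes from $u_1$. By (14) this term is fixed by $P_*$. By Lemma 2(c) it vanishes unless $\lambda=2$. Hence $v_\lambda=0$ for $\lambda\neq2$, which is (ii).

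*Proof of (iii).* For $\lambda=2$, the same argument shows that the term is $\beta(\ell)J\psi_0$ for a polynomial $\beta$. Therefore $v_2=\nu\beta$, and the term of order $r$ in $u_1$ is $\beta(\ell)\,b\,\psi_0$.

To find $\beta'$, introduce
$$\Lambda(m)=\int\psi_0(t)\log\frac b{|m-t|^2}\,dt.$$
We have $b'/|m'-t|^2=t^{-2}b/|m-(\epsilon-x-1/t)|^2$ at $y=0$, and the map $t\mapsto\epsilon-x-1/t$ preserves the law $\psi_0$. So (7) gives $(1-P)\Lambda=2\gamma$.

The function $\Lambda-\log r$ is a single-layer potential with smooth density, so it is smooth on $X$. Its term of order $r$ is $-2\pi b\,\psi_0(a)$. By (13) and Lemma 3(c),
$$\partial_\ell u_1=-\frac{v_1'}{2\gamma}\Lambda+\text{a function of }\ell\text{ alone}.$$
Comparing the terms of order $r$ gives $\beta'=\pi\xi v_1'$. Thus $v_2'=-\pi^2\nu^2\xi^2$, and (12) gives (iii).

*Proof of (iv).* Since the pole at $1+\sigma$ is simple, the term of that order in $u_0$ is $A_\sigma b^{1+\sigma}\psi_\sigma$ for a constant $A_\sigma$. By matching, (14) and (15),
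$$v_{1+\sigma}=A_\sigma\big\langle[(J+1)^{1+\sigma}-J^{1+\sigma}]\psi_\sigma(R)\big\rangle_{\rm in}. \tag{16}$$

To find $A_\sigma$, use the Helgason transform
$$\mathcal H_zu(t)=\int_{b>0}u(m)\Big(\frac b{|m-t|^2}\Big)^z\frac{da\,db}{b^2},\qquad0<\operatorname{Re}z<\tfrac12.$$
A change of variables gives $\mathcal H_zP=T_z\mathcal H_z$. Hence $\mathcal H_zu_0=(1-T_z)^{-1}\mathcal H_zF_0$.

Both transforms continue meromorphically to $\operatorname{Re}z>-1$. Indeed, replacing $|m-t|^{-2z}$ by its boundary value changes the integral along the boundary by $O(r^{1-2\operatorname{Re}z}+r^{3/2})$, which produces no pole there. So poles come only from terms $b^\lambda$, at $z=1-\lambda$.

At $z=-\sigma$, the transform $\mathcal H_zF_0$ is regular, while $\mathcal H_zu_0$ has residue $A_\sigma\int\psi_\sigma(a)|a-t|^{2\sigma}da$. Pairing with the left eigenvector $p_\sigma$ gives
$$A_\sigma D_\sigma=\frac1{\kappa'(\sigma)}\int p_\sigma\,\mathcal H_{-\sigma}F_0\,dt. \tag{17}$$
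For $F_0=P^n\varphi$, the factor $T_{-\sigma}^n$ drops out of this pairing. Also,
$$\mathcal H_z\varphi(t)=\frac{2\pi}{z(1-z)}\Big(\frac{\operatorname{Im}w}{|w-t|^2}\Big)^z.$$
By Möbius covariance it suffices to check this at $t=\infty$, where it follows from $\int\varphi\,da=2\pi\min(b,\operatorname{Im}w)$. Since $B_\sigma=-\sigma(1+\sigma)v_{1+\sigma}/2\pi$, equations (16) and (17) give (9). ∎

## 6. Weak and strong disorder

Let $\epsilon_n=W\omega_n$, where $\omega_n$ has a fixed density $q_1$ of compact support and bounded variation. Keep $x$ and $\eta$ fixed.

**Theorem 3.**

(a) *Suppose $\langle\omega\rangle=0$ and $x\ne0$. For all sufficiently small $W>0$, no $\sigma\in Z$ has $\operatorname{Re}\sigma\le1$. Hence, for some $\delta>0$,*
$$\rho=\frac{\nu\xi}{2y}+\pi\nu^2\xi^2\log y+{\rm const}+O(y^\delta).$$

(b) *Suppose $q_1$ is continuous and positive at 0. Put $L=\log W+\langle\log|\omega|\rangle$ and $\Sigma=\operatorname{Var}\log|\omega|$. For all sufficiently large $W$, the set $Z$ contains a simple element $\sigma$, and as $W\to\infty$,*
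$$\sigma=\frac{i\pi}L+\frac{\pi^2\Sigma}{L^3}+O(L^{-4}),\qquad B_\sigma=\frac{\nu\xi}2\,(1+o(1))\neq0.$$

In case (b), $\sigma$ and $\bar\sigma$ together add $2\operatorname{Re}[(1+o(1))y^\sigma]$ to the ratio $2y\rho/\nu\xi$. So this ratio is not $1+O(y^\delta)$ for any $\delta>\operatorname{Re}\sigma$. The period in $\log y$ is asymptotically $2/\xi$, which corresponds to moving the state by one site. This fits the locator expansion of [3], where the DOR is a sum of one contribution per site.

*Proof of (a).* Put $e^{i\theta}=(a-e^{ik})/(a-e^{-ik})$ and regard $\psi(a)|da|^s$ as a density in $\theta$. Then
$$T_s=\langle e^{-W\omega Y_s}\rangle\,\mathcal U,\qquad Y_s=\alpha\partial_\theta+s\alpha',\qquad\alpha=\frac{1-\cos\theta}{\sin k},$$
where $\mathcal U$ is rotation by $2k$. Suppose that, along a sequence $W\to0$, we have $T_s\psi=\psi$ with $\|\psi\|_2=1$ and $1<\operatorname{Re}s\le2$. We show that $\psi$ converges along a subsequence, and then that its limit is zero.

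The random vector $e^{-W\omega Y_s}\mathcal U\psi$ has mean $\psi$. Its mean squared norm is $1+O(W^2)$, by a change of variables and $\langle\omega\rangle=0$. So its variance is $O(W^2)$.

Let $\Pi$ be the unitary representation of the Möbius group on densities of weight $s_0=\frac12+i\operatorname{Im}s$. Replacing $Y_s$ by the skew-adjoint operator $Y_{s_0}$ changes the vector by $O(W)$. The spectral theorem and the bound $1-|\langle e^{it\omega}\rangle|^2\ge\min(t^2,1)/C$ then give
$$\|(e^{uY_{s_0}}-1)\mathcal U\psi\|\le CW\quad(|u|\le W),\qquad\|\mathcal U\psi-\psi\|\le CW.$$
Since $k\ne\pi/2$, the generator $Y_{s_0}$ and its conjugates by $\mathcal U$ and $\mathcal U^2$ span the Lie algebra. Therefore, for $g$ near the identity,
$$\|\Pi(g)\psi-\psi\|\le C(\operatorname{dist}(g,1)+W). \tag{18}$$

Applied to rotations, (18) makes the sequence $\psi$ precompact in $L^2$. It also keeps $\operatorname{Im}s$ bounded. Otherwise the Riemann–Lebesgue lemma would give $(\psi,\Pi(g)\psi)\to0$ along a subsequence, for a fixed non-rotation $g$ near the identity, contradicting (18). So we may assume $s\to s_\infty$ and $\psi\to\psi_\infty$, with $\mathcal U\psi_\infty=\psi_\infty$.

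Thus $\psi_\infty$ contains only modes $e_n=e^{in\theta}$ with $e^{2ikn}=1$. Distinct such $n$ differ by at least 3. Pair the eigenvalue equation with one of these modes, divide by $W^2$, and pass to the limit. This gives $(e_n,Y_{s_\infty}^2\psi_\infty)=0$. Now
$$Y_se_n=\frac i{\sin k}\Big(ne_n-\frac{n+s}2e_{n+1}-\frac{n-s}2e_{n-1}\Big),$$
so the condition becomes
$$[s_\infty(s_\infty-1)-3n^2]\,(e_n,\psi_\infty)=0.$$
For $|n|\ge3$ the bracket cannot vanish, since $1\le\operatorname{Re}s_\infty\le2$.

For $n=0$, note that $\int Y_sf\,d\theta=(s-1)\int\alpha'f\,d\theta$. So the whole paired equation, including its Taylor remainder, contains the nonzero factor $s-1$. Dividing by it before taking the limit gives $s_\infty(e_0,\psi_\infty)=0$. Hence $\psi_\infty=0$, a contradiction.

*Proof of (b).* Let $|\sigma|\le4/L$, and let $T$ denote $T_{-\sigma}$ acting on the functions $\hat f$:
$$T\hat f(a)=(1+a^2)^{-\sigma}\int q(a+x+t)(1+t^2)^\sigma\hat f(1/t)\,dt .$$
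Then $\|T\|\le C$, and $|T\hat f(a)-T\hat f(0)|\le C|a|\,\|\hat f\|$ for $|a|\le1$. From any starting point, $|a'|\le W^{-1/2}$ except with probability $O(W^{-1/2})$. Therefore
$$T^2\hat f=(T\hat f)(0)\,T1+O(W^{-1/2})\|\hat f\|.$$
The rank-one part has eigenvalue $\kappa_0^2+O(W^{-1/2})$, where
$$\kappa_0=(T1)(0)=W^{2\sigma}\langle|\omega|^{2\sigma}\rangle+O(W^{-1/2})$$
is bounded away from zero.

By perturbation theory, $T$ has an algebraically simple eigenvalue $\kappa(\sigma)$, analytic in $\sigma$, with left eigenvector $\hat f\mapsto(T\hat f)(0)+O(W^{-1/2})\|\hat f\|$. Evaluating its eigenvalue equation on the function 1 gives
$$\kappa(\sigma)=\kappa_0+O(W^{-1/2})=\exp\big(2L\sigma+2\Sigma\sigma^2+O(L^{-3})\big).$$
Rouché's theorem gives the stated root. Cauchy's estimate gives $\kappa'=2L(1+o(1))$, both at this root and at 0.

It remains to evaluate (9) at these two points. By the form of the left eigenvector, the measure $(1+t^2)^\sigma p_\sigma(t)\,dt$ has bounded total variation and mass $1+o(1)$. Its variation outside $|t|\le W^{-1/2}$ is $o(1)$. Consequently the last integral in (9) tends to 1, and
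$$D_\sigma=\iint p_\sigma(t)p_\sigma(t')\,\langle|\epsilon-x-t-t'|^{2\sigma}\rangle\,dt\,dt'\to1.$$
Also $W\psi_\sigma=WQp_\sigma$ is bounded and tends to $q_1(0)$ uniformly for $|a|\le1$.

In the stationary state $J=\sum_{n\ge1}(R_1\cdots R_n)^2$, where $R=R_1$ and $R_n=1/(\epsilon_n-x-R_{n+1})$. Averaging over $\epsilon_1,\epsilon_2,\dots$ in turn gives
$$\langle J^{1/4}\rangle_{\rm in}\le\sum_{n\ge1}(CW^{-1/2})^n\to0 .$$
Moreover $R^2\le J$ and $|(J+1)^{1+\sigma}-J^{1+\sigma}|\le2(1+J)^{\operatorname{Re}\sigma}$. So the average in (9) is $(q_1(0)+o(1))/W$. Thus $B_\sigma$ and $B_0$ both equal $(q_1(0)+o(1))/(2LW)$, which proves (b). ∎

## 7. Conclusions

We have expanded the average DOR of a semi-infinite chain to all orders in the width, with no limit taken in the disorder or the coupling. The possible exponents depend only on the closed chain. When $1\notin Z$, the coefficient $\pi\nu^2\xi^2$ of the logarithm is as universal as the leading coefficient $\nu\xi/2$.

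Which correction comes first depends on the disorder. At weak disorder and $x\neq0$ it is the logarithm. At strong disorder there are log-periodic corrections whose relative size decays with an exponent of order $(\log W)^{-3}$. Neither kind of term occurs in a series of integer powers, such as the one suggested in [1] for the weak-coupling problem.

The expansion is asymptotic, and we make no claim about its convergence. We have not evaluated the constant in (2), or the polynomial $B_1$ when $1\in Z$. Unbounded or singular site distributions are not covered.
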